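\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

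\title[Higher logarithmic modules of weakly chordal graphs]{Projective dimension of the higher logarithmic modules of weakly chordal graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe, K\"uhne, M\"ucksch and M\"uhlherr showed that weakly chordal graphs are the graphs whose arrangement has a derivation module of projective dimension at most one. We extend their theorem to logarithmic derivations of every order: a graph is weakly chordal if and only if, for all $p$, the module of order $p$ has projective dimension at most $p$. We refine this bound to one that is optimal for every order, number of vertices and clique number, with Tur\'an graphs as extremal examples. For triangle-free weakly chordal graphs and for complete multipartite graphs we determine the projective dimension in all orders.
\end{abstract}

\maketitle

\section{Introduction}

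A hyperplane arrangement $\A$ in $\KK^\ell$ carries a sequence of graded modules $D^0(\A),\dots,D^\ell(\A)$, the logarithmic derivations of order $p$. The first nontrivial one is the usual derivation module $D(\A)=D^1(\A)$, and $D^{\ell-q}(\A)$ is isomorphic to the module $\Omega^q(\A)$ of logarithmic $q$-forms. The whole sequence enters the Solomon--Terao formula for the characteristic polynomial \cite{ST87} and the notion of a \emph{tame} arrangement, which asks for $\pd\Omega^q(\A)\le q$ for all $q$. If $\A$ is free, then $D^p(\A)$ is an exterior power of $D(\A)$. Otherwise it is in general only the reflexive hull of that power, and a resolution of $D(\A)$ does not directly give one of $D^p(\A)$.

We study these modules for the following arrangements.

\begin{definition}
Let $\KK$ be a field and $G=(\V,E)$ a simple graph with $\ell\geq1$ vertices. Its \emph{graphic arrangement} $\A(G)$ consists of the hyperplanes $\ker(x_i-x_j)\subset\KK^{\V}$ with $\{i,j\}\in E$.
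\end{definition}

By work of Stanley \cite{Sta72} and of Edelman and Reiner \cite{ER94}, $\A(G)$ is free exactly when $G$ is chordal. Kung and Schenck \cite{KS06} asked about higher projective dimensions. The next case involves Hayward's \emph{weakly chordal} graphs \cite{Hay85}, those for which neither the graph nor its complement has an induced cycle of length at least five.

\begin{theorem}[Abe--K\"uhne--M\"ucksch--M\"uhlherr \cite{AKMM23}]\label{thm:AKMM}
Over $\Q$, one has $\pd D(\A(G))\le1$ if and only if $G$ is weakly chordal.
\end{theorem}

Abe and Murai have since treated the orders $p=1$ and $p=\ell-1$ for all graphs. They express $\pd D(\A(G))$ through the homology of a simplicial poset \cite{AM26b}, and $\pd\Omega^1(\A(G))$ through the regularity of the edge ideal of the complement of $G$ \cite{AM26a}. For the orders in between, Abe \cite{Abe23} described the effect of deleting a single hyperplane from a free arrangement.

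Our main result extends Theorem \ref{thm:AKMM} to all orders. Recall that the \emph{Tur\'an graph} $T(\ell,\omega)$ is the complete multipartite graph with $\ell$ vertices and $\omega$ nonempty parts whose sizes differ by at most one.

\begin{theorem}\label{thm:main}
Let $G$ be a weakly chordal graph with $\ell$ vertices, clique number $\omega$ and independence number $\alpha$. Over any field and for all $0\le p\le\ell$,
\begin{equation}\label{eq:main}
\pd D^p(\A(G))\le\min\{\,p,\ (\ell-p)(\omega-1),\ \ell-\omega-\alpha+1\,\}.
\end{equation}
For $G=T(\ell,\omega)$ equality holds for every $p$, and this graph maximizes each $\pd D^p$ among the weakly chordal graphs with $\ell$ vertices and clique number $\omega$.

In particular, over $\Q$, a graph is weakly chordal if and only if $\pd D^p(\A(G))\le p$ for all $p$.
\end{theorem}

For two classes of weakly chordal graphs we find the exact value. Call an induced $4$-cycle a \emph{square}, and its two non-edges its \emph{diagonals}. Let $\nu(G)$ be the largest number of squares whose diagonals are pairwise distinct and together form a forest.

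\begin{theorem}\label{thm:bip}
Let $G$ be a triangle-free weakly chordal graph with $\ell$ vertices. Over any field and for all $0\le p\le \ell$,
\[
\pd D^p(\A(G))=\min\{\,p,\ \ell-p,\ \nu(G)\,\}.
\]
In particular, $\A(G)$ is tame.
\end{theorem}

\begin{theorem}\label{thm:multi}
Let $G$ be complete multipartite with $\ell$ vertices and parts of sizes $a_1\ge\dots\ge a_m\geq1$. Over any field and for all $0\le p\le\ell$,
\[
\pd D^p(\A(G))=\min\Bigl\{\,p,\ \sum_{i=2}^m\min\{a_i-1,\ \ell-p\}\Bigr\}.
\]
\end{theorem}

For example, as $p$ runs from $1$ to $5$, the projective dimensions are $1,1,1,1,1$ for $K_{2,4}$ and $1,2,2,2,1$ for $K_{3,3}$. So the middle orders separate graphs which the orders $1$ and $\ell-1$ do not. We do not determine $\pd D^p(\A(G))$ for every weakly chordal graph; a candidate formula is stated in Problem \ref{prob:formula}.

The idea of adding one edge at a time until the graph becomes chordal is taken from \cite{AKMM23}. For $p>1$ the contracted graph has to be controlled as well, which we do using two-pairs. The exact sequence we use is due to Ziegler \cite{Zie89} and to Abe and Denham \cite{AD22}. The depth argument for its right exactness follows Abe's surjection theorem \cite[Thm.~3.2]{Abe23}.

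\bigskip

Sections \ref{sec:graphs} and \ref{sec:arr} collect what we need about graphs and about logarithmic forms. Section \ref{sec:upper} proves the three bounds in \eqref{eq:main} and gives a recursion for the Hilbert series of all the modules $D^p(\A(G))$. Section \ref{sec:lower} constructs nonzero Koszul homology classes and completes the proofs of the three theorems. Section \ref{sec:open} lists the questions that remain.

\section{Preliminaries -- Graph Theory}\label{sec:graphs}

We write $G[U]$ for the subgraph induced on $U\subseteq\V$, and $\omega(G)$ for the clique number. If $e$ is a non-edge, then $G+e$ is obtained by adding $e$, and $G/e$ by identifying its two ends. More generally, if $\pi$ is a partition of $\V$ into independent sets, then $G/\pi$ is obtained by identifying the vertices within each block. Parallel edges are always merged. Induced subgraphs of weakly chordal graphs are weakly chordal.

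\begin{definition}
A \emph{two-pair} is a non-edge $\{u,v\}$ such that every induced path from $u$ to $v$ has exactly two edges. This includes the case that there is no such path.
\end{definition}

A two-pair remains one in every induced subgraph containing it.

\begin{theorem}[\cite{Hay85,HHM89,SS95}]\label{thm:twopair}
Let $G$ be weakly chordal.
\begin{enumerate}[(1)]
\item The chromatic number of $G$ equals $\omega(G)$.
\item If $G$ is not complete, then it has a two-pair.
\item If $e$ is a two-pair, then $G+e$ and $G/e$ are weakly chordal.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $e=\{u,v\}$ be a two-pair of $G$. Every square of $G+e$ is a square of $G$. Every clique of $G/e$ is the bijective image of a clique of $G$, and every square of $G/e$ is the bijective image of a square of $G$.
\end{lemma}

\begin{proof}
A square of $G+e$ containing $e$ would give an induced path with three edges from $u$ to $v$ in $G$. This proves the first claim.

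Let $w$ be the new vertex of $G/e$, and consider a clique or square through $w$. It suffices to show that one of $u,v$ is adjacent to all neighbours of $w$ in it. Otherwise there are two such neighbours $a,b$, with $a$ adjacent to $u$ but not to $v$, and $b$ adjacent to $v$ but not to $u$. For a clique, $u,a,b,v$ is then an induced path. For a square with fourth vertex $c$, the path $u,a,c,b,v$ is induced. Both are impossible.
\end{proof}

A set $T\subseteq\V$ is \emph{anticonnected} if the complement of $G[T]$ is connected. Let $C(T)$ be the set of vertices adjacent to all vertices of $T$. The next lemma goes back to Maffray and Trotignon.

\begin{lemma}[{\cite[Lem.~2.4]{TV11}}]\label{lem:MT}
Let $G$ be weakly chordal, and let $T$ be maximal among the anticonnected sets for which $C(T)$ is not a clique. Then every induced path of $G[\V\setminus T]$ with both ends in $C(T)$ lies in $C(T)$.
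\end{lemma}

\begin{lemma}\label{lem:square}
A weakly chordal graph which is not chordal has a square both of whose diagonals are two-pairs.
\end{lemma}

\begin{proof}
Such a graph has a square. Let $\{a,b\}$ be one of its diagonals, and extend $\{a,b\}$ to a set $T$ as in Lemma \ref{lem:MT}. By Theorem \ref{thm:twopair}, $G[C(T)]$ has a two-pair $\{c,d\}$. An induced path from $c$ to $d$ in $G$ either meets $T$ or lies in $C(T)$, and in both cases it has two edges. So $\{c,d\}$ is a two-pair of $G$, and $\{a,b\}$, $\{c,d\}$ are the diagonals of a square. Now repeat the argument starting from $\{c,d\}$.
\end{proof}

\section{Preliminaries -- Hyperplane Arrangements}\label{sec:arr}

Let $S=\KK[x_1,\dots,x_\ell]$ with homogeneous maximal ideal $\mm$, and put $x_{ij}=x_i-x_j$. Let $\Omega^q_S$ be the module of polynomial $q$-forms, graded by $\deg x_i=1$ and $\deg dx_i=0$. For a finitely generated graded module, $\pd M$ is the largest $i$ with $\Tor^S_i(M,\KK)\ne0$, and $\pd 0=-\infty$.

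\subsection{Logarithmic modules}

\begin{definition}
Let $\A$ be an arrangement with defining forms $\alpha_H$, and let $Q=\prod_{H\in\A}\alpha_H$. Set
\begin{align*}
D^p(\A)&=\{\theta\in\textstyle\bigwedge^p\Der_\KK(S) : \theta(\alpha_H,f_2,\dots,f_p)\in\alpha_HS\text{ for all }H\in\A,\ f_i\in S\},\\
\Omega^q(\A)&=\{\eta\in Q^{-1}\Omega^q_S : Q\,d\alpha_H\wedge\eta\in\alpha_H\Omega_S^{q+1}\text{ for all }H\in\A\}.
\end{align*}
\end{definition}

Contraction with $Q^{-1}dx_1\wedge\dots\wedge dx_\ell$ is an isomorphism
\begin{equation}\label{eq:dual}
D^p(\A)\cong\Omega^{q}(\A),\qquad q=\ell-p,
\end{equation}
which lowers the degree of coefficients by $|\A|$; see \cite[Lem.~2.3]{AD22}. From now on we work with forms and abbreviate $\Omega^q(G)=\Omega^q(\A(G))$.

We use the following standard facts \cite[Ch.~4]{OT92}, \cite{ST87}. The modules $\Omega^q(\A)$ are reflexive, they grow with $\A$, and $\Omega^1(\A)$ is dual to $D(\A)$. Their direct sum $\Omega^\bullet(\A)$ is closed under exterior products and under contraction with elements of $D(\A)$. If $\A$ is free, then $\Omega^q(\A)=\bigwedge^q\Omega^1(\A)$ is free; this applies to $\A(G)$ for chordal $G$ over any field. The localization $\Omega^q(\A)_\pp$ at a prime $\pp$ depends only on the hyperplanes with $\alpha_H\in\pp$. Finally, $\Omega^\bullet(\A_1\times\A_2)=\Omega^\bullet(\A_1)\otimes_\KK\Omega^\bullet(\A_2)$.

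For graphs the last two facts take the following form. The \emph{clusters} of a prime $\pp\subset S$ are the classes $T_1,\dots,T_c$ of the equivalence relation $x_{ij}\in\pp$ on $\V$. Then
\begin{equation}\label{eq:local}
\Omega^q(G)_\pp=\Bigl(\bigoplus_{q_1+\dots+q_c=q}\Omega^{q_1}(G[T_1])\otimes_\KK\dots\otimes_\KK\Omega^{q_c}(G[T_c])\Bigr)_\pp .
\end{equation}
A prime with only one cluster has height at least $\ell-1$.

\begin{lemma}\label{lem:induced}
Let $G'$ be an induced subgraph of $G$ with $\ell'$ vertices. If $0\le q-q'\le\ell-\ell'$, then $\pd\Omega^q(G)\ge\pd\Omega^{q'}(G')$.
\end{lemma}

\begin{proof}
Let $\pp$ be generated by the $x_{ij}$ with $i,j$ in $G'$. By \eqref{eq:local}, the localization at $\pp$ of $\Omega^{q'}(G')\otimes S$ is a direct summand of $\Omega^q(G)_\pp$. By the product formula, $\Omega^{q'}(G')$ is extended from a graded module over the ring generated by these $x_{ij}$. Hence this summand has projective dimension $\pd\Omega^{q'}(G')$.
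\end{proof}

\subsection{Restriction}

Let $e=\{u,v\}$ be a non-edge of $G$, and regard $\Omega^q(G/e)$ as a module over $S/(x_{uv})$. By \cite[Prop.~2.4]{AD22}, the pullback $\rho_e$ of forms to the hyperplane $x_u=x_v$ fits into an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\Omega^q(G+e)\xrightarrow{\ \cdot x_{uv}\ }\Omega^q(G)\xrightarrow{\ \rho_e\ }\Omega^q(G/e).
\end{equation}
Iterating, a partition $\pi$ of $\V$ into independent sets gives a homomorphism of $S$-algebras $\rho_\pi\colon\Omega^\bullet(G)\to\Omega^\bullet(G/\pi)$.

\subsection{Forms of order one}

For $\sigma\subseteq\V$ put
\[
\eta_\sigma=\sum_{i\in\sigma}\frac{dx_i}{\prod_{j\in\sigma\setminus i}x_{ij}} .
\]
This form has degree $1-|\sigma|$. If $\sigma$ is a clique, then $\rho_\pi(\eta_\sigma)$ is the form attached to the image of $\sigma$ in $G/\pi$. The next lemma is a version of Abe and Murai's description of $\Omega^1(G)$ by a cover ideal \cite[\S7.3]{AM26a}. We include the short proof.

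\begin{lemma}\label{lem:cliques}
The module $\Omega^1(G)$ is generated by the forms $\eta_\sigma$, where $\sigma$ runs over the cliques of $G$. Moreover, for any $\sigma$, the form $x_i\eta_\sigma+\eta_{\sigma\setminus i}$ does not depend on $i\in\sigma$.
\end{lemma}

\begin{proof}
In $S[t]$ put $y_i=t-x_i$, $y_U=\prod_{i\in U}y_i$ and $f=y_\V$. For $F\in S[t]$ let
\[
\eta(F)=\sum_i \frac{F(x_i)}{f'(x_i)}\,dx_i .
\]
This map is $S$-linear, kills the multiples of $f$, and sends $y_{\V\setminus\sigma}$ to $\eta_\sigma$. The derivations $\theta_b=\sum_ix_i^b\partial_{x_i}$ with $0\le b<\ell$ form a basis of $D(\A(K_\ell))$. The pairing of $\eta(t^a)$ with $\theta_b$ is a polynomial, which is $0$ for $a+b<\ell-1$ and $1$ for $a+b=\ell-1$. Hence the image of $\eta$ is $\Omega^1(K_\ell)$.

The form $\eta(F)$ has no pole along $x_{ij}=0$ if and only if $F\in(y_i,y_j)$. So $\Omega^1(G)$ is the image of the ideal $\bigcap_{\{i,j\}\notin E}(y_i,y_j)$. This is a monomial ideal of $\KK[t,y_1,\dots,y_\ell]=S[t]$, generated by the $y_{\V\setminus\sigma}$ with $\sigma$ a clique. For $i\in\sigma$ we have
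\[
t\,y_{\V\setminus\sigma}=x_i\,y_{\V\setminus\sigma}+y_{\V\setminus(\sigma\setminus i)}.
\]
Thus these monomials generate the ideal modulo $(f)$ as an $S$-module. Applying $\eta$ to the same identity gives the second claim.
\end{proof}

\section{Weakly chordal graphic arrangements}\label{sec:upper}

This section proves \eqref{eq:main}. Each of the three bounds has its own subsection, and the second and third rely on the first.

\subsection{The bound by the order}

\begin{theorem}\label{thm:order}
Let $G$ be weakly chordal.
\begin{enumerate}[(a)]
\item For all $0\le q\le\ell$ we have $\pd\Omega^q(G)\le\ell-q$.
\item If $e$ is a two-pair, then the map $\rho_e$ in \eqref{eq:seq} is surjective for all $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\ell$ and, for fixed $\ell$, on the number of non-edges. For a complete graph the modules are free and there is no two-pair. Otherwise $G$ has a two-pair; let $e=\{u,v\}$ be any one. By Theorem \ref{thm:twopair} and induction, (a) holds for $G+e$ and for $G/e$. Passing from $S/(x_{uv})$ to $S$ raises projective dimension by one. So both outer modules in \eqref{eq:seq} have projective dimension at most $\ell-q$ over $S$, and (a) for $G$ follows once $\rho_e$ is surjective.

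Let $N^q$ be the cokernel of $\rho_e$. If $G$ has no edges, all forms are polynomial and $N^q=0$. Assume that $G$ has an edge. We show $N^q=0$ in four steps.

\emph{Step 1: every prime in the support of $N^q$ has height at least $\ell-1$.}
Let $\pp$ have at least two clusters. If $x_{uv}\notin\pp$, the target of $\rho_e$ vanishes at $\pp$. Otherwise $u$ and $v$ lie in one cluster, say $T_1$. Under \eqref{eq:local}, the map $\rho_e$ is the tensor product of the restriction map for $G[T_1]$ with identity maps. It is surjective by induction.

\emph{Step 2: $N^q=0$ for $q\ge4$.}
Suppose not. Then $4\le q\le\ell-1$. Localize at a minimal prime of the support of $N^q$, so that $N^q$ has finite length. By Step 1, the Auslander--Buchsbaum formula and (a) for $G+e$, the depth of $\Omega^q(G+e)$ is at least $(\ell-1)-(\ell-q)\ge3$. The reflexive module $\Omega^q(G)$ has depth at least $2$. Hence the image of $\rho_e$ has depth at least $2$. The module $\Omega^q(G/e)$ is torsion-free over $S/(x_{uv})$ and so has positive depth. It follows that $N^q$ has positive depth, a contradiction.

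\emph{Step 3: $N^1=0$.}
By Lemmas \ref{lem:lift} and \ref{lem:cliques}, each generator $\eta_\sigma$ of $\Omega^1(G/e)$ is the image of the form attached to a clique of $G$.

\emph{Step 4: the remaining orders.}
Choose an edge $\{i,j\}$ of $G$ and put
\[
\zeta_1=\frac{dx_{ij}}{x_{ij}},\qquad \zeta_0=dx_i-x_i\zeta_1 .
\]
Let $\iota_0,\iota_1$ be the contractions with $\theta_0=\sum_k\partial_{x_k}$ and $\theta_1=\sum_kx_k\partial_{x_k}$. Then $\iota_a(\zeta_b)=\delta_{ab}$. Both vector fields are tangent to the hyperplane $x_u=x_v$, so the operators $\iota_a$ and $\zeta_b\wedge$ act on $N^\bullet$. They have square zero and anticommute, except that $\iota_a\zeta_a+\zeta_a\iota_a=1$. Therefore $N^\bullet=\bigwedge(\zeta_0,\zeta_1)\otimes_\KK N_0^\bullet$, where $N_0^\bullet=\ker\iota_0\cap\ker\iota_1$. In other words,
\[
N^q\cong N_0^q\oplus(N_0^{q-1})^{2}\oplus N_0^{q-2}.
\]
Step 3 gives $N_0^0=N_0^1=0$, and Step 2 gives $N_0^j=0$ for $j\ge2$. Hence $N^\bullet=0$.
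\end{proof}

Put $\Psi_G(x,y)=\sum_p\Hilb(D^p(\A(G));x)\,y^p$, where derivations are graded by the degree of their coefficients. Theorem \ref{thm:order} shows that a deletion formula of the kind found in \cite{Abe23} applies at every two-pair.

\begin{corollary}
Let $G$ be weakly chordal, and let $e$ be a two-pair whose ends have $n$ common neighbours. Then
\[
\Psi_G=\Psi_{G+e}+x^ny\,\Psi_{G/e}.
\]
Together with $\Psi_{K_\ell}=(1-x)^{-\ell}\prod_{i=0}^{\ell-1}(1+x^iy)$, this determines the Hilbert series of all $D^p(\A(G))$. They do not depend on $\KK$.
\end{corollary}

\begin{proof}
Take Hilbert series in \eqref{eq:seq} and use \eqref{eq:dual}, noting that $G/e$ has $|E|-n$ edges.
\end{proof}

\subsection{The bound by cliques}

\begin{proposition}\label{prop:cube}
Let $G$ be weakly chordal and $A\subseteq\V$. Then
\[
\pd\Omega^q(G)\le\max_{T,B}\bigl(\pd\Omega^q(G[T\setminus B])+|B|\bigr).
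\]
Here $T$ runs over the sets with $\V\setminus A\subseteq T\subseteq\V$ for which $T\cap A$ is a union of at most $q$ cliques, and $B$ runs over the subsets of $T\cap A$.
\end{proposition}

\begin{proof}
For $U\subseteq\V$ let $M^q(U)=\Omega^q(G[U])\otimes S$, with $M^0(\emptyset)=S$. It consists of those forms in $\Omega^q(G)$ which involve only the $dx_i$ with $i\in U$ and have poles only along edges of $G[U]$. For $Y\subseteq T\subseteq\V$, let $C^q(T,Y)$ be the total complex of the cube of inclusions among the modules $M^q(T\setminus B)$ with $B\subseteq Y$. The summand for $B$ is placed in homological degree $|B|$.

For a bounded complex $C$ of finitely generated graded modules, let $\pd C$ be the largest $i$ with $H_i(C\otimes^{\mathbf L}_S\KK)\neq0$. Filtering by homological degree gives
\begin{equation}\label{eq:cubebound}
\pd C^q(T,Y)\le\max_{B\subseteq Y}\bigl(\pd M^q(T\setminus B)+|B|\bigr).
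\end{equation}

\emph{Claim: if $Y$ is not a union of at most $q$ cliques, then $C^q(T,Y)$ is exact.}

We use induction on $|T|$. Replacing $G$ by $G[T]$, we may assume $T=\V$. If $q=0$, then $Y\ne\emptyset$ and all maps in the cube are identities, so the claim holds. If $q=1$, then $Y$ contains a non-edge $\{u,v\}$. For $u,v\in U$ the sequence
\[
0\to M^1(U\setminus\{u,v\})\to M^1(U\setminus u)\oplus M^1(U\setminus v)\to M^1(U)\to0
\]
is exact. Indeed, the last map is onto by Lemma \ref{lem:cliques}, since no clique contains both $u$ and $v$, and its kernel is read off from the description of $M^1$ above. The complex $C^1(\V,Y)$ is filtered by shifts of such sequences, so it is exact.

Now let $q\ge2$. Let $\pp$ be a prime with clusters $T_1,\dots,T_c$, where $c\ge2$. By \eqref{eq:local}, $C^q(\V,Y)_\pp$ is the localization of
\[
\bigoplus_{q_1+\dots+q_c=q}\ \bigotimes_{j=1}^c C^{q_j}(T_j,Y\cap T_j),
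\]
where the $j$-th factor is formed for the graph $G[T_j]$ and the tensor product is over $\KK$. In each summand, some $Y\cap T_j$ is not a union of at most $q_j$ cliques. That factor is exact by induction, and hence so is the summand. Thus the homology of $C^q(\V,Y)$ is supported in height at least $\ell-1$.

On the other hand, \eqref{eq:cubebound} and Theorem \ref{thm:order} give $\pd C^q(\V,Y)\le\ell-q\le\ell-2$. So the complex is quasi-isomorphic to a complex $F$ of finite free modules in degrees $0,\dots,\ell-2$. Suppose that $F$ is not exact, and localize at a minimal prime of the support of its homology. The homology then has finite length, and the ring has depth at least $\ell-1$. By the acyclicity lemma \cite[Lem.~20.11]{Eis95}, $F$ resolves $H_0(F)$. This is a nonzero module of finite length and projective dimension at most $\ell-2$, contradicting the Auslander--Buchsbaum formula. The claim follows.

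For $v\in T\setminus Y$ there is an exact sequence of complexes
\[
0\to C^q(T,Y)\to C^q(T,Y\cup v)\to C^q(T\setminus v,Y)[1]\to0,
\]
where $[1]$ raises the homological degree by one. Hence
\[
\pd C^q(T,Y)\le\max\{\pd C^q(T,Y\cup v),\ \pd C^q(T\setminus v,Y)\}.
\]
Start from $C^q(\V,\emptyset)=\Omega^q(G)$ and apply this to the vertices of $A$ one after another. We find that $\pd\Omega^q(G)$ is at most the maximum of $\pd C^q(T,T\cap A)$ over all $T\supseteq\V\setminus A$. The claim and \eqref{eq:cubebound} finish the proof.
\end{proof}

\begin{corollary}\label{cor:clique}
If $G$ is weakly chordal, then $\pd\Omega^q(G)\le q(\omega(G)-1)$.
\end{corollary}

\begin{proof}
Take $A=\V$. By Theorem \ref{thm:order}, each term of the maximum is at most $|T|-q$, and $|T|\le q\,\omega(G)$.
\end{proof}

\subsection{The bound by squares}

We say that a partition $\pi$ of $\V$ \emph{covers} $G$ if every square of $G$ has a diagonal inside a block of $\pi$. Put
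\[
k(G,\pi)=\ell-\sum_{B\in\pi}\omega(G[B]).
\]
If the blocks are independent sets, then $k(G,\pi)=\ell-|\pi|$.

\begin{proposition}\label{prop:cover}
Let $G$ be weakly chordal, let $\pi$ cover $G$, and put $k=k(G,\pi)$.
\begin{enumerate}[(a)]
\item We have $\pd\Omega^q(G)\le k$ for all $q$.
\item Suppose that the blocks of $\pi$ are independent sets and that $\pd\Omega^s(G)=k$. Then $\pd\Omega^q(G)=k$ for all $s\le q\le\ell-k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use the same induction as in Theorem \ref{thm:order}. If $G$ is chordal, the modules are free. Otherwise Lemma \ref{lem:square} provides a two-pair $e=\{u,v\}$ inside a block of $\pi$. By Lemma \ref{lem:lift}, $\pi$ covers $G+e$, and the induced partition $\pi/e$ covers $G/e$. Neither operation lowers the clique number of a block, so
\[
k(G+e,\pi)\le k,\qquad k(G/e,\pi/e)\le k-1 .
\]
The bound now follows from induction and the short exact sequence \eqref{eq:seq}.

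(b) We first show by induction on $\ell$ that, under these hypotheses, $G/\pi$ is chordal, $\rho_\pi$ is surjective, and for every $q$ the induced map
\begin{equation}\label{eq:inj}
\Tor^S_k(\Omega^q(G),\KK)\longrightarrow\Tor^S_k(\Omega^q(G/\pi),\KK)
\end{equation}
is injective. If $G$ is chordal, then $k=0$ and all blocks are singletons, so this is trivial.

Otherwise choose $e$ as in (a), and put $S'=S/(x_{uv})$. As the blocks are independent, $k(G+e,\pi)=k(G/e,\pi/e)=k-1$. By (a), $\Tor_k^S(\Omega^q(G+e),\KK)=0$, so $\rho_e$ is injective on $\Tor_k^S$. For graded $S'$-modules $M$ with $\pd_{S'}M\le k-1$ there is a natural isomorphism
\[
\Tor_k^S(M,\KK)\cong\Tor_{k-1}^{S'}(M,\KK).
\]
By (a) it applies to $\Omega^q(G/e)$, and we conclude that $\pd_{S'}\Omega^s(G/e)=k-1$. So the induction hypothesis holds for $G/e$ and $\pi/e$. In particular $G/\pi$ is chordal. Its modules are then free over a quotient of $S'$ by $k-1$ independent linear forms, so the isomorphism applies to them as well. Composing $\rho_{\pi/e}$ with the surjection $\rho_e$ gives all three assertions for $G$.

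Since $G/\pi$ is chordal with $\ell-k$ vertices, the target of \eqref{eq:inj} is $\bigwedge^qW$, where $W=\Omega^1(G/\pi)\otimes_S\KK$ has dimension $\ell-k$. The images of the maps \eqref{eq:inj} are stable under multiplication by $\Omega^1(G)$, which surjects onto $W$. So they form an ideal of $\bigwedge^\bullet W$. This ideal is nonzero in degree $s$, and therefore in all degrees from $s$ to $\ell-k$.
\end{proof}

\begin{corollary}\label{cor:alpha}
If $G$ is weakly chordal with clique number $\omega$ and independence number $\alpha$, then $\pd\Omega^q(G)\le\ell-\omega-\alpha+1$ for all $q$.
\end{corollary}

\begin{proof}
Let $I$ be an independent set of size $\alpha$. It meets at most one diagonal of each square. Hence the partition into $\V\setminus I$ and singletons covers $G$. Now use Proposition \ref{prop:cover} and $\omega(G[\V\setminus I])\ge\omega-1$.
\end{proof}

\section{Graphic arrangements of bipartite and multipartite graphs}\label{sec:lower}

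This section proves Theorems \ref{thm:bip} and \ref{thm:multi}. We first note that the second of these completes the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}, using Theorem \ref{thm:multi}]
By \eqref{eq:dual}, inequality \eqref{eq:main} is the combination of Theorem \ref{thm:order} and Corollaries \ref{cor:clique} and \ref{cor:alpha}.

The parts of $T(\ell,\omega)$ differ in size by at most one. So either $a_i-1\le\ell-p$ for all $i\geq2$, or $a_i-1\ge\ell-p$ for all $i\ge2$. The sum in Theorem \ref{thm:multi} is therefore the smaller of $(\ell-p)(\omega-1)$ and
\[
\sum_{i\ge2}(a_i-1)=\ell-\omega-\lceil\ell/\omega\rceil+1.
\]
Since $T(\ell,\omega)$ has independence number $\lceil\ell/\omega\rceil$, equality holds in \eqref{eq:main}. Every weakly chordal graph with clique number $\omega$ is $\omega$-colourable, so it has $\alpha\ge\lceil\ell/\omega\rceil$. This proves that $T(\ell,\omega)$ is extremal.

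The converse implication in the last statement is the case $p=1$, which is Theorem \ref{thm:AKMM}.
\end{proof}

The lower bounds in both theorems come from one construction, which works for arbitrary graphs.

\begin{definition}
Let $\V=I_1\sqcup\dots\sqcup I_m$ be a partition into nonempty independent sets. A \emph{box} is a set $P\subseteq\V$ with $|P\cap I_1|=2$ and $|P\cap I_i|\in\{1,2\}$ for $i\ge2$, in which any two vertices from different classes are adjacent. Its \emph{diagonals} are those sets $P\cap I_i$ that have two elements. Boxes are \emph{independent} if their diagonals are pairwise distinct and together form a forest.
\end{definition}

\begin{proposition}\label{prop:box}
Let $P_1,\dots,P_s$ be independent boxes in a graph $G$, and let $k$ be the total number of their diagonals outside $I_1$. Then $\Tor_k^S(\Omega^s(G),\KK)\ne0$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the exterior algebra over $\KK$ on symbols $\eps_i$, $i\in\V$. We compute Tor by the Koszul complex $\Omega^\bullet(G)\otimes_\KK\Lambda$, with differential $\partial\eps_i=x_i$. With the product $(\eta\otimes\lambda)(\eta'\otimes\lambda')=(\eta\wedge\eta')\otimes\lambda\lambda'$, a product of cycles is a cycle. Let $\delta$ be the contraction of $\Lambda$ with $\delta\eps_i=1$ for all $i$. Then $\delta^2=0$ and $\partial\delta=-\delta\partial$.

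Let $P$ be a box with diagonals $\{u_1,v_1\},\dots,\{u_d,v_d\}$, the first of which lies in $I_1$. Let $\tau$ be the set of its other vertices. For $\sigma=(i_1,\dots,i_d)$ with $i_c\in\{u_c,v_c\}$, put $\eps_\sigma=\eps_{i_1}\cdots\eps_{i_d}$ and $\sgn\sigma=(-1)^{|\{c\,:\,i_c=v_c\}|}$. Each $\sigma\cup\tau$ is a clique, so we can define
\[
z_P=\sum_\sigma\sgn\sigma\cdot\eta_{\sigma\cup\tau}\otimes\delta\eps_\sigma\ \in\ \Omega^1(G)\otimes\Lambda^{d-1}.
\]
By Lemma \ref{lem:cliques}, $x_{i_c}\eta_{\sigma\cup\tau}+\eta_{(\sigma\setminus i_c)\cup\tau}$ does not depend on $c$. Also $\sum_c(-1)^{c-1}\delta\eps_{\sigma\setminus i_c}=\delta^2\eps_\sigma=0$. Hence
\begin{align*}
\partial(\eta_{\sigma\cup\tau}\otimes\delta\eps_\sigma)
&=-\sum_{c=1}^d(-1)^{c-1}x_{i_c}\eta_{\sigma\cup\tau}\otimes\delta\eps_{\sigma\setminus i_c}\\
&=\sum_{c=1}^d(-1)^{c-1}\eta_{(\sigma\setminus i_c)\cup\tau}\otimes\delta\eps_{\sigma\setminus i_c}.
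\end{align*}
The $c$-th term in the last line does not depend on the choice of $i_c$, so it cancels in the signed sum over $\sigma$. Thus $z_P$ is a cycle. Consequently $z=z_{P_1}\cdots z_{P_s}$ is a cycle in $\Omega^s(G)\otimes\Lambda^k$.

To see that $z$ is not a boundary, let $\pi$ be the partition into $I_2,\dots,I_m$ and singletons. The graph $G/\pi$ is a spanning subgraph of the chordal graph $\widehat G$ obtained by joining the independent set $I_1$ completely to a clique $L$ with $m-1$ vertices. Let $\rho\colon\Omega^\bullet(G)\to\Omega^\bullet(\widehat G)$ be $\rho_\pi$ followed by the inclusion, and write $\widehat\eta_i=\eta_{L\cup i}$ for $i\in I_1$. Then $\rho(\eta_{\sigma\cup\tau})=\widehat\eta_{i_1}$. The element $\lambda_P=\prod_{c=2}^d(\eps_{u_c}-\eps_{v_c})$ satisfies $\delta\lambda_P=0$, and therefore
\[
\rho(z_P)=(\widehat\eta_{u_1}-\widehat\eta_{v_1})\otimes\lambda_P .
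\]
So $\rho(z)=\xi\otimes\lambda$, where $\lambda=\lambda_{P_1}\cdots\lambda_{P_s}$ and $\xi$ is the exterior product of the $s$ differences $\widehat\eta_{u_1}-\widehat\eta_{v_1}$. We have $\lambda\ne0$, because the diagonals outside $I_1$ form a forest.

The forms $\widehat\eta_i$, $i\in I_1$, are linearly independent over $\KK$, since only $\widehat\eta_i$ involves $dx_i$. By Lemma \ref{lem:cliques}, they lie in the lowest degree $1-m$ of the free module $\Omega^1(\widehat G)$. Hence they stay independent modulo $\mm\Omega^1(\widehat G)$. The same holds for the $s$ differences, because the diagonals in $I_1$ form a forest. As $\Omega^s(\widehat G)=\bigwedge^s\Omega^1(\widehat G)$, we get $\xi\notin\mm\Omega^s(\widehat G)$. But all boundaries lie in $\mm\Omega^s(\widehat G)\otimes\Lambda$. So $\rho(z)$ is not a boundary, and neither is $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
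Put $q=\ell-p$ and $\nu=\nu(G)$, so that $2\nu\le\ell$. If $\nu=0$, then $G$ is chordal and the theorem holds. Assume $\nu>0$. The graph $G$ has no induced odd cycle, so it is bipartite, with sides $I_1$ and $I_2$ say. Each square is a box with one diagonal in each side.

Theorem \ref{thm:order} and Corollary \ref{cor:clique} give $\pd\Omega^q(G)\le\min\{p,q\}$. For the third bound, consider two matroids on the set $\mathcal S$ of squares. In the $i$-th one, a set of squares is independent if their diagonals in $I_i$ are distinct and form a forest. Let $r_1,r_2$ be the rank functions. The largest size of a common independent set is $\nu$. By Edmonds' matroid intersection theorem \cite{Edm70}, there is a decomposition $\mathcal S=\mathcal S_1\sqcup\mathcal S_2$ with $r_1(\mathcal S_1)+r_2(\mathcal S_2)=\nu$.

Form the graph on $\V$ whose edges are the diagonals in $I_i$ of the squares in $\mathcal S_i$, for $i=1,2$. Its connected components give a partition $\pi$ into independent sets of $G$. This partition covers $G$, and $\ell-|\pi|=\nu$. Hence $\pd\Omega^q(G)\le\nu$ by Proposition \ref{prop:cover}(a).

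It remains to prove the lower bound. If $q\le\nu$, then Proposition \ref{prop:box}, applied to $q$ independent squares, gives $\pd\Omega^q(G)\geq q$. In particular $\pd\Omega^\nu(G)=\nu$. Proposition \ref{prop:cover}(b) then gives $\pd\Omega^q(G)=\nu$ for $\nu\le q\le\ell-\nu$.

Finally, let $0<p<\nu$. Take $\nu$ independent squares and a leaf of their forest of diagonals. This vertex lies in only one of these squares, so deleting it lowers $\nu$ by at most one. Repeating this, we reach an induced subgraph $G'$ with $\nu(G')=p$. If $G'$ has $\ell'$ vertices, the previous case gives $\pd\Omega^{\ell'-p}(G')=p$. Hence $\pd\Omega^{\ell-p}(G)\ge p$ by Lemma \ref{lem:induced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $I_1,\dots,I_m$ be the parts of $G$. Put $q=\ell-p$ and
\[
\kappa=\sum_{i\ge2}\min\{a_i-1,q\}.
\]
The graph $G$ is weakly chordal, since it has no induced path with four vertices. So $\pd\Omega^q(G)\le p$ by Theorem \ref{thm:order}.

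The two diagonals of a square lie in different parts. Hence each induced subgraph $G[U]$ is covered by the partition $\pi_U$ into the nonempty sets $U\cap I_i$, $i\ge2$, and singletons. Proposition \ref{prop:cover}(a) gives
\begin{equation}\label{eq:multi}
\pd\Omega^q(G[U])\le\sum_{i\ge2}\max\{|U\cap I_i|-1,\,0\}.
\end{equation}
Apply Proposition \ref{prop:cube} to the union $A$ of the parts $I_i$ with $i\ge2$ and $a_i>q$. Let $T$ and $B$ be as in that proposition, and add $|B|$ to the right-hand side of \eqref{eq:multi} for $U=T\setminus B$. A part $I_i\subseteq A$ contributes at most $|T\cap I_i|\le q$ to the total. Any other part with $i\ge2$ contributes at most $a_i-1$. Thus $\pd\Omega^q(G)\le\kappa$.

For the lower bound put $k=\min\{p,\kappa\}$; we may assume $k>0$. Choose integers $b_2,\dots,b_m$ with sum $k$ and $0\le b_i\le\min\{a_i-1,q\}$. Let $s=b_1=\max_{i\ge2}b_i$, so that $s\le\min\{a_1-1,q\}$. Choose distinct vertices $v_{i,0},\dots,v_{i,b_i}\in I_i$ for each $i$, and let $U$ be the set of all chosen vertices. The sets
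\[
P_j=\{v_{i,0}: 1\le i\le m\}\cup\{v_{i,j}: b_i\ge j\},\qquad 1\le j\le s,
\]
are independent boxes in $G[U]$, with $k$ diagonals outside $I_1$. Moreover $k(G[U],\pi_U)=k$. Propositions \ref{prop:box} and \ref{prop:cover} give $\pd\Omega^{q'}(G[U])=k$ for $s\le q'\le|U|-k$. Since $s\le q\le\ell-k$, Lemma \ref{lem:induced} yields $\pd\Omega^q(G)\ge k$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:main} gives the largest possible value of $\pd D^p$ for a weakly chordal graph with given $\ell$ and $\omega$. It does not give the value for each individual graph. Theorems \ref{thm:bip} and \ref{thm:multi} suggest the following formula, which we have not been able to prove.

Give an induced subgraph $K_{2,\dots,2}$ with $d\ge2$ parts the weight $d-1$, and call its parts diagonals. Consider families of at most $q$ such subgraphs whose diagonals are pairwise distinct and form a forest, each component of which is an independent set of $G$. Let $\nu_q(G)$ be the largest total weight of such a family.

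\begin{problem}\label{prob:formula}
Is $\pd D^p(\A(G))=\min\{p,\nu_{\ell-p}(G)\}$ for every weakly chordal graph $G$?
\end{problem}

The answer is yes for the graphs in Theorems \ref{thm:bip} and \ref{thm:multi}. For $p=1$ it is yes by Theorem \ref{thm:AKMM} and the freeness criterion.

Beyond weakly chordal graphs, one can ask whether the first module still controls the others.

\begin{problem}
Does $\pd D^p(\A(G))\le p\cdot\pd D(\A(G))$ hold for all graphs $G$ and all $p$?
\end{problem}

Over $\Q$, Theorem \ref{thm:main} proves this whenever $\pd D(\A(G))\le1$.

\end{document}
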